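\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assump}{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\TT}{\mathbb T}
\newcommand{\F}{\mathcal F}
\newcommand{\V}{\mathcal V}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\orth}{\operatorname{orth}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\lf}{\mathrm{left}}
\newcommand{\up}{\mathrm{up}}
\newcommand{\pl}{\mathrm{p}}

\title{\bf Sharp Risk Bounds for Linear Functionals\\ of Multilayer Panels under Staggered Adoption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Several noisy panels share rank-$r$ unit and time factors, and a linear functional of the missing part of one panel is to be estimated. For four-block missingness, Bordino, Berrett and Klopp determined the risk for bilinear forms up to rank and logarithmic factors, assuming incoherent directions and a strong signal in every panel. For a known noise level, we remove these factors and the incoherence condition, and we allow the signal per panel to decrease as panels are added. The resulting rate has five terms, two of which are dominated under incoherence, and we prove a matching lower bound for every rank. For bounded rank and incoherent directions we obtain the minimax rate at every noise level. For other directions we show that the formula can fail once our signal condition is violated. Finally, for general staggered designs with a fixed fraction of fully observed rows and columns, we construct an estimator that attains the Cram\'er--Rao bound with the exact constant.
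\end{abstract}

\section{Introduction}

Policy studies often record several outcomes for the same units over the same periods. Once a unit is treated its untreated outcomes are no longer seen, so each outcome gives a panel with a structured set of missing entries. The quantity of interest is usually one number, such as an average or a contrast of the missing entries in one panel. Two questions arise. What is the best possible accuracy for this number? And how weak may the individual panels be before that accuracy is lost?

Bordino, Berrett and Klopp \cite{BBK} study this problem for $K$ panels of size $N\times T$ with common rank-$r$ factors. Their main theorem bounds the mean squared error of a pooled spectral estimator of a bilinear form. It exceeds their lower bound by a factor $r+\log$. It assumes that the two directions defining the form are incoherent with the factors, that $r$ is at least logarithmic in the dimensions, and that the smallest singular value $\gamma$ of each panel exceeds $\sigma\sqrt{\max(N,T)}$, where $\sigma$ is the noise level.

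Our contribution has three parts. First, Theorem~\ref{thm:upper} gives a bound without the factor $r+\log$, for all directions and ranks. When $N\asymp T$ and a fixed fraction of rows and columns is fully observed, a polynomial-time estimator attains it as soon as $\gamma\gtrsim\sigma(\sqrt N K^{-1/4}+\sqrt r)$. Second, Theorem~\ref{thm:lower} shows that every term of the bound is necessary. For bounded rank and incoherent directions this yields the minimax rate with no signal condition at all (Corollary~\ref{cor:minimax}), and Proposition~\ref{prop:jump} shows that this does not extend to all directions. Third, Theorem~\ref{thm:eff} identifies the exact constant for general linear functionals under staggered adoption. Unlike the estimator of \cite{BBK}, ours take $\sigma$ as an input.

\medskip\noindent\textbf{Related work.}
For a single panel, low-rank imputation of untreated outcomes is studied in \cite{Athey,BaiNg,ChoiYuan}. Yan and Wainwright \cite{YW} give instance-optimal entrywise confidence intervals under a strong-signal condition, and \cite{XYW} gives intervals for bilinear forms. These two papers and \cite{BBK} treat staggered designs by extracting four-block subproblems, which leaves some observed entries unused. Efficient one-step estimators for low-rank tensors under random sampling appear in \cite{MaXia,LSS}. For completely observed symmetric layers, Agterberg \cite{Agt} identifies $\sqrt{N/K}$ and $\sqrt N K^{-1/4}$ as the statistical and computational thresholds for estimating the common subspace. The bias of linear forms of empirical singular vectors, which is the obstacle for coherent directions, is analyzed in \cite{KX,LCPC}.

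Our construction combines several known devices: split-sample instrumental variables \cite{AK}, used in a related way for factor models in \cite{IKM}; splitting a Gaussian observation into independent copies \cite{fission}; removing bias by adding imaginary noise \cite{Stef}; and estimating two nuisance components from separate samples \cite{NR}. The use of rotation invariance for the initial subspaces follows \cite{BBK}. The step that removes the rank factor is Lemma~\ref{lem:factor}, a dimension-free covariance bound for an instrumental-variable estimate of a factor matrix.

\medskip\noindent\textbf{Notation.}
We write $\|\cdot\|$ for the Euclidean or operator norm, $\|\cdot\|_F$ for the Frobenius norm of an array, $\sigma_r$ for the $r$th singular value and $\dagger$ for the pseudoinverse. The pairing $\ip FX$ is the sum of entrywise products, without conjugation. Horizontal and vertical concatenation are written $(X_1\cdots X_K)$ and $(X_1;\dots;X_K)$, and $\orth(X)$ is an orthonormal basis of the column space of $X$. The map $P_\Omega$ sets entries outside $\Omega$ to zero. The constants $c,C$, and those implicit in $\lesssim$ and $\asymp$, depend only on the constants $c_\ell,c_u,\kappa,c_d$ of our assumptions, and on $r_0$ or $c_a$ where these appear.

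\section{Bilinear form estimation with four-block missingness}\label{sec:four}
\subsection{Statistical setting and main result}

The signal is a Tucker2 tensor $M=(M_j)_{j\le K}$ with layers $M_j=UC_jV^\top$, where $U\in\R^{N\times r}$ and $V\in\R^{T\times r}$ have orthonormal columns. We observe $Y_j=M_j+E_j$ on a fixed set $\Omega_j$, and the entries of $E$ are independent $\mathcal N(0,\sigma^2)$. In a four-block design, $\Omega_j$ consists of the first $N_{1j}<N$ rows and the first $T_{1j}<T$ columns. Let $U_{1j}$ and $V_{1j}$ be the first $N_{1j}$ rows of $U$ and the first $T_{1j}$ rows of $V$, and put
\[
p_j=\frac{N_{1j}}N,\qquad q_j=\frac{T_{1j}}T,\qquad \rho_N=\sum_jp_j,\qquad \rho_T=\sum_jq_j .
\]
The design is \emph{homogeneous} if $N_{1j}=N_1$ and $T_{1j}=T_1$ for all $j$. We then write $p$ and $q$.

The target is $\mu=x^\top M_ky$ for unit vectors $x\in\R^N$ and $y\in\R^T$. After transposing all layers if necessary, we assume that $p_k\ge q_k$. With $a=\|U^\top x\|$ and $b=\|V^\top y\|$, and with $\gamma$ a lower bound on the singular values of the cores, our main result is that the risk is governed by
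\begin{equation}\label{eq:rate}
\Upsilon(a,b)=\sigma^2\Big(\frac{a^2}{\rho_N}+\frac{b^2}{\rho_T}+\frac{a^2b^2}{p_k}+\frac{a^2b^2}{p_k\rho_T}\Big)+\frac{\sigma^4r}{\gamma^2\rho_N\rho_T}.
\end{equation}
The first three terms are those of the lower bound in \cite{BBK}, and come from estimating $V$, $U$ and $C_k$. The fourth is the cost of learning the scale of the block on which the observed rows and columns meet. The fifth is the cost of estimating an inner product of two noisy $r$-vectors.

\subsection{Proposed methodology for four-block missingness}

Let $Y_j^\lf$ be the first $T_{1j}$ columns of $Y_j$, and $Y_j^\up$ its first $N_{1j}$ rows. The pooled matrices $Y_\lf=(Y_1^\lf\cdots Y_K^\lf)$ and $Y_\up=(Y_1^\up;\dots;Y_K^\up)$ have means $UW_\lf^\top$ and $W_\up V^\top$, where
\[
W_\lf=(V_{11}C_1^\top;\dots;V_{1K}C_K^\top),\qquad W_\up=(U_{11}C_1;\dots;U_{1K}C_K).
\]
Suppose first that there is no noise. Take any matrices $A,B,A_\pl,B_\pl$ with $r$ columns, which we call instruments, and set $Z=Y_\lf B_\pl$ and $Z'=Y_\up^\top A_\pl$. Whenever the inverses exist,
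\[
M_k=Z(A^\top Z)^{-1}\,(A^\top M_kB)\,(Z'^\top B)^{-1}Z'^\top .
\]
The middle factor is observed if $A$ is supported on the first $N_{1k}$ rows. The identity is exact even for inaccurate instruments. In the noisy problem it is therefore enough that they be correlated with the signal and independent of the noise to which they are applied.

Independence is obtained by splitting. Given positive weights $w_i$ with sum one, and independent standard Gaussian arrays $g_i$, the arrays
\[
Y^{(i)}=Y+\sigma\Big(w_i^{-1/2}g_i-\sum_lw_l^{1/2}g_l\Big)
\]
have mean $M$, entrywise variance $\sigma^2/w_i$ and zero cross-covariance. They are thus independent copies of the data at a higher noise level.

\medskip\noindent\textbf{Algorithm 1.} The inputs are the data, $k$, $x$, $y$, $r$, $\sigma$ and a truncation level $L$.
\begin{enumerate}\itemsep2pt
\item Split the data into six copies, each with noise variance $\tau^2=6\sigma^2$.
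\item \emph{Spectral version.} Let $\hat U$ hold the top $r$ left singular vectors of $Y_\lf^{(1)}$, and $\hat V$ the top $r$ right singular vectors of $Y^{(2)}_\up$.

\emph{Least-squares version, for homogeneous designs.} Let $\hat M$ be the least-squares fit of a Tucker2 tensor of rank at most $r$ to the first $N_1$ rows of $Y^{(1)}$. Set $\hat U_{1j}=\orth(\hat M_1\cdots\hat M_K)$ for all $j$, $A_0=\orth(\hat M_1;\dots;\hat M_K)$ and $\hat V=\orth(Y_\up^{(2)\top}A_0)$.
\item From the third copy, set $\hat C_j=\hat U_{1j}^\dagger Y_j^\up(\hat V^\dagger)^\top$ if $p_j\ge q_j$, and $\hat C_j=\hat U^\dagger Y_j^\lf(\hat V_{1j}^\dagger)^\top$ otherwise.
\item Let $A$ be $\orth(\hat U_{1k})$ padded with zeros to $N$ rows, and let $B=\hat V$. Set
\[
A_\pl=\orth(\hat U_{11}\hat C_1;\dots;\hat U_{1K}\hat C_K),\qquad B_\pl=\orth(\hat V_{11}\hat C_1^\top;\dots;\hat V_{1K}\hat C_K^\top).
\]
\item With new standard Gaussian matrices $X,X'$, set $Z=Y_\lf^{(4)}B_\pl+\mathrm i\tau X$ and $Z'=Y_\up^{(5)\top}A_\pl+\mathrm i\tau X'$.
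\item Set $\tilde U=Z(A^\top Z)^{-1}$ and $\tilde V=Z'(B^\top Z')^{-1}$. For each $j$ with $N_{1j}\ge N_{1k}$, set $\tilde C_j=A^\top Y_j^{(6)}B$ and $\tilde M_j=\tilde U\tilde C_j\tilde V^\top$. Return $\hat\mu$, the truncation of $\re(x^\top\tilde M_ky)$ to $[-L,L]$.
\end{enumerate}
If a step is undefined, the output is zero. The spectral version runs in polynomial time. The imaginary noise in Step 5 makes the noise in $Z$ invariant under multiplication by a phase, which cancels the bias of the matrix inverse in Step 6. Averaging over the artificial noise gives a deterministic estimator with no larger risk.

\section{Theoretical analysis}
\subsection{Upper bound}\label{sec:upper}

The parameter class is that of \cite{BBK}.

\begin{assump}\label{as:class}
$M$ belongs to the class $\F$ of Tucker2 tensors such that, for all $j$, the singular values of $C_j$ lie in $[\gamma,\kappa\gamma]$ and
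\[
c_\ell p_jI_r\preceq U_{1j}^\top U_{1j}\preceq c_up_jI_r,\qquad c_\ell q_jI_r\preceq V_{1j}^\top V_{1j}\preceq c_uq_jI_r ,
\]
where $c_\ell>0$.
\end{assump}

\begin{assump}\label{as:dim}
$n_*:=\min_j\min(N_{1j},T_{1j})\ge c_d\log(NTK)$ for a fixed $c_d>0$.
\end{assump}

Assumption~\ref{as:class} forces $n_*\ge r$. Put $m_j=\max(p_j,q_j)$, $m_*=\min_jm_j$ and
\[
\theta_0=\frac\sigma\gamma\max\Big\{\frac N{\rho_T},\frac T{\rho_N},\frac r{m_*}\Big\}^{1/2},\qquad
\theta_1=\frac\sigma\gamma\Big\{\frac{NT}{\min(\rho_N,\rho_T)}\Big\}^{1/4}.
\]
Let $\theta=\max(\theta_0,\theta_1)$ for the spectral version, and $\theta=\sqrt r\,\theta_0$ for the least-squares version. Throughout, $L$ is any number in $[\sqrt r\kappa\gamma,\,NTK\kappa\gamma]$.

\begin{thm}\label{thm:upper}
There are $c_0,C>0$ with the following property. If Assumptions~\ref{as:class} and~\ref{as:dim} hold and $\theta\le c_0$, then for all unit vectors $x,y$ the output of Algorithm 1 satisfies
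\[
\E(\hat\mu-\mu)^2\le C\,\Upsilon(a,b).
\]
\end{thm}

For comparison, let $\zeta_N=\log(N\rho_N+T)$ and $\zeta_T=\log(N+T\rho_T)$. Theorem 1 of \cite{BBK} assumes $a^2\asymp r/N$ and $b^2\asymp r/T$, and bounds the risk by a multiple of
\begin{equation}\label{eq:old}
\sigma^2\Big\{\frac{(r+\zeta_N)a^2}{\rho_N}+\frac{(r+\zeta_T)b^2}{\rho_T}+\frac{a^2b^2}{p_k}\Big\}.
\end{equation}
For such directions $a^2\lesssim p_k$, so the fourth term of \eqref{eq:rate} is dominated by the second. The fifth is at most $\theta_0^2\sigma^2r/(N\rho_N)$ and is dominated by the first. Theorem~\ref{thm:upper} thus gives \eqref{eq:old} with both factors $r+\zeta$ deleted.

\subsection{Discussion of the assumptions}\label{sec:discuss}

The signal condition in \cite{BBK} is that
\begin{equation}\label{eq:oldsnr}
\frac\sigma\gamma\max\big\{N,\ T,\ N/\rho_T,\ T/p_k\big\}^{1/2}
\end{equation}
be small. Since $\rho_N\ge p_k$ and $r/m_*\le N$, this quantity is at least $\max(\theta_0,\theta_1)$. Their hypotheses also imply Assumption~\ref{as:dim} (Section~\ref{pf:upper}). The spectral version therefore covers the range of their theorem.

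The gain is easiest to see when $N\asymp T$ and all $p_j,q_j$ are of constant order. Condition \eqref{eq:oldsnr} then asks for $\gamma\gtrsim\sigma\sqrt N$, whatever the value of $K$. The spectral version needs $\gamma\gtrsim\sigma(\sqrt NK^{-1/4}+\sqrt r)$. For bounded rank, the least-squares version needs $\gamma\gtrsim\sigma(\sqrt{N/K}+1)$. These are the thresholds found in \cite{Agt} for the common subspace, together with the requirement that a core be visible once the subspaces are known. In particular, the target layer need not be strong enough to be analyzed on its own.

\subsection{Minimax lower bound}\label{sec:lower}

As in \cite{BBK}, we consider a homogeneous design, with $x$ and $y$ supported on the rows and columns of the missing block. We assume that the class has some slack:
\begin{equation}\label{eq:slack}
c_\ell<1<c_u,\qquad \kappa>1,\qquad N-N_1>r,\qquad T-T_1>r .
\end{equation}
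For $a,b\in[0,1]$, let $\F(a,b)$ be the set of $M\in\F$ with $\|U^\top x\|\le a$ and $\|V^\top y\|\le b$. Define
\[
\mathcal R(a,b)=\inf_{\hat\mu}\ \sup_{M\in\F(a,b)}\E_M(\hat\mu-\mu)^2 .
\]

\begin{thm}\label{thm:lower}
Under \eqref{eq:slack}, for every $r$, every $\sigma>0$ and all $a,b\in[0,1]$,
\[
\mathcal R(a,b)\ge c\min\{\gamma^2a^2b^2,\ \Upsilon(a,b)\}.
\]
\end{thm}

The first entry of the minimum is the risk of the estimator zero. The fourth term of \eqref{eq:rate} shows that \eqref{eq:old} cannot hold for all directions. For example, if $K=1$, $p=q$, $a=b=1$ and $\sigma$ is small, the risk is of order $\sigma^2/p^2$.

\begin{cor}\label{cor:minimax}
Under \eqref{eq:slack} and Assumption~\ref{as:dim},
\begin{equation}\label{eq:minimax}
\mathcal R(a,b)\asymp\min\{\gamma^2a^2b^2,\ \Upsilon(a,b)\}
\end{equation}
in each of the following cases:
\begin{enumerate}\itemsep0pt
\item[(i)] $\theta\le c_0$ for one of the two versions, and $r,a,b$ are arbitrary;
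\item[(ii)] $\max(r,Na^2,Tb^2)\le r_0$ for a fixed $r_0$, and $\sigma>0$ is arbitrary.
\end{enumerate}
In particular, for bounded rank and every noise level,
\[
\mathcal R(N^{-1/2},T^{-1/2})\asymp\min\Big\{\frac{\gamma^2}{NT},\ \frac{\sigma^2}{KN_1}+\frac{\sigma^2}{KT_1}+\frac{\sigma^2}{\max(N_1T,\,NT_1)}\Big\}.
\]
\end{cor}

One might hope that \eqref{eq:minimax} holds for all directions and all noise levels at once. It does not.

\begin{prop}\label{prop:jump}
Assume \eqref{eq:slack}, with $r=1$ and $N=T\ge C$. If $K\gamma^2\le\sigma^2N/(40\kappa)$ and $a,b\le N^{-1/4}$, then $\mathcal R(a,b)\ge c\gamma^2a^2b^2$.
\end{prop}

Take $p=q=1/2$, $K\le\sqrt N$ and $a=b=N^{-1/4}$. When $K\gamma^2/(\sigma^2N)$ is a large constant, Corollary~\ref{cor:minimax} gives a risk of order $\sigma^2/(K\sqrt N)$. When it is a small constant, the risk is of order $\sigma^2/K$. A constant-factor change in the signal thus changes the risk by a factor $\sqrt N$, and the condition $\theta_0\lesssim1$ cannot be dropped from Theorem~\ref{thm:upper}.

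\section{Linear functionals under staggered adoption}\label{sec:stag}
\subsection{Proposed methodology for staggered missingness}

Now let the sets $\Omega_j$ be arbitrary, except that each contains the first $N_1$ rows and the first $T_1$ columns. A staggered design has this form if $N_1$ units are never treated and no unit is treated during the first $T_1$ periods. The adoption times are otherwise free and may differ between layers. The class $\F$, Assumption~\ref{as:dim} and $\theta$ refer to the homogeneous four-block design with these $N_1,T_1$.

The target is $\mu=\ip Q{M_k}$ for any real matrix $Q$ with $\|Q\|_F=1$. This includes bilinear forms and the normalized average over all treated cells. We regard $Q$ as a tensor supported on layer $k$. The tangent space of the model is
\[
\TT(U,C,V)=\big\{(XC_jV^\top+U\dot C_jV^\top+UC_jX'^\top)_{j\le K}:\ X\in\R^{N\times r},\ \dot C_j\in\R^{r\times r},\ X'\in\R^{T\times r}\big\},
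\]
and the Cram\'er--Rao bound for $\mu$, based on all observed entries, is
\[
\V=\sigma^2\sup_{H\in\TT(U,C,V)\setminus\{0\}}\frac{\ip QH^2}{\|P_\Omega H\|_F^2}.
\]

\medskip\noindent\textbf{Algorithm 2.} Fix $\delta\in(0,1/2]$.
\begin{enumerate}\itemsep2pt
\item Split the data into three copies with weights $\delta/2$, $\delta/2$ and $1-\delta$.
\item Run Algorithm 1 on the four-block part of the first copy, and set $\TT_0=\TT(\re\tilde U,\tilde C,\re\tilde V)$. Let $\hat\Gamma$ be the tensor of least Frobenius norm that is supported on $\Omega$ and satisfies $\hat\Gamma-Q\perp\TT_0$.
\item Run Algorithm 1 on the four-block part of the second copy to obtain $\tilde M$.
\item Return $\hat\mu$, the truncation of $\re\ip{Q-\hat\Gamma}{\tilde M}+\ip{\hat\Gamma}{Y^{(3)}}$ to $[-L,L]$.
\end{enumerate}

\subsection{Theoretical analysis}

\begin{thm}\label{thm:eff}
Let Assumptions~\ref{as:class} and~\ref{as:dim} hold, with $p,q\ge c_a$ for a fixed $c_a>0$. There are $c,C>0$ such that, if $\theta\le c\delta^3$, the following hold with $R_\delta=\sigma^2\sqrt r/(\delta K\gamma)$.
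\begin{enumerate}
\item[(i)] The output of Algorithm 2 satisfies $\{\E(\hat\mu-\mu)^2\}^{1/2}\le(1+C\delta)\sqrt\V+CR_\delta$.
\item[(ii)] For every estimator $\phi$ there is a Tucker2 tensor $M'$ of rank at most $r$, with $\|M'-M\|_F\le C\sigma/\delta$, such that
$\{\E_{M'}(\phi-\ip Q{M'_k})^2\}^{1/2}\ge(1-C\delta)\sqrt\V-CR_\delta$.
\item[(iii)] With $e^2=\|QV\|_F^2+\|U^\top Q\|_F^2$, we have $R_\delta^2\le C\delta^4\,\V\,r/\{e^2\max(N,T)\}$.
\item[(iv)] If $\delta\to0$ and $R_\delta=o(\sqrt\V)$ along a sequence of problems, then the untruncated estimator satisfies $(\hat\mu-\mu)/(\sigma\|\hat\Gamma\|_F)\Rightarrow\mathcal N(0,1)$.
\end{enumerate}
\end{thm}

For a bilinear form, $e^2=a^2+b^2$. By (iii) the remainder is negligible for incoherent directions and for all more coherent ones. For these, the mean squared error is at most $(1+o(1))\V$ whenever $\theta\to0$ and $\delta\asymp\theta^{1/3}$, and (ii) shows that the constant one cannot be lowered. There is no restriction on the growth of $r$ beyond that contained in $\theta$.

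Some questions remain open. We do not treat adaptation to an unknown $\sigma$. For growing rank, we do not know whether $\theta_0\le c_0$ alone suffices in Theorem~\ref{thm:upper}. We do not determine the rate for coherent directions below the threshold, nor for heterogeneous designs outside the scope of Theorem~\ref{thm:eff}. We prove no computational lower bound.

\clearpage
\setcounter{section}{0}\setcounter{thm}{0}\setcounter{equation}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\thethm}{S\arabic{thm}}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}{\Large\bf Supplementary Material}\end{center}

Section~\ref{sec:proofs} proves the results of the main text. The upper bounds rest on Proposition~\ref{prop:rep}, which is proved in Section~\ref{sec:tech}. Section~\ref{sec:aux} lists the standard facts (A1)--(A7) that we use.

\section{Proofs}\label{sec:proofs}

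Say that a random array $X$ has \emph{level} $\omega$ if $\E|\ip FX|^2\le\omega\|F\|_F^2$ for every fixed complex array $F$. Conditioning on one argument at a time gives the following \emph{product rule}. If independent arrays have levels $\omega_1,\dots,\omega_m$, then a multilinear form in them has second absolute moment at most $\omega_1\cdots\omega_m$ times the sum of the squared moduli of its coefficients. The same holds for array-valued multilinear maps, by summing over entries.

Put $h=\theta^{-1/4}$, and call an event \emph{rare} if its probability is at most $CK\exp(-ch^2n_*)$.

\begin{prop}\label{prop:rep}
Under the assumptions of Theorem~\ref{thm:upper}, there is an event $\mathcal G$ with rare complement on which $S=A^\top U$ and $S'=B^\top V$ are invertible and
\[
\tilde US=U+\Delta,\qquad \tilde VS'=V+\Delta',\qquad S^{-1}\tilde C_jS'^{-\top}=C_j+\Xi_j .
\]
In particular $\tilde M_j=(U+\Delta)(C_j+\Xi_j)(V+\Delta')^\top$. Conditionally on the instruments and on $\mathcal G$, the arrays $\Delta$, $\Delta'$ and $\Xi=(\Xi_j)_j$ are independent, $\Delta'$ has level $C\sigma^2/(\gamma^2\rho_N)$, $\Xi$ has level $C\sigma^2/p_k$, and for every fixed $F$,
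\[
\E|\ip F\Delta|^2\lesssim\frac{\sigma^2}{\gamma^2\rho_T}\Big(\|F\|_F^2+\frac{\|U^\top F\|_F^2}{p_k}\Big).
\]
If the design is homogeneous with $p,q\ge c_a$, then outside a further rare event
\begin{equation}\label{eq:op}
\|\Delta\|+\|\Delta'\|+\frac{\|(\Xi_1\cdots\Xi_K)\|+\|(\Xi_1;\dots;\Xi_K)\|}{\gamma\sqrt K}\lesssim\theta^{3/4}.
\end{equation}
\end{prop}

Rare events are harmless after truncation. By Assumption~\ref{as:dim}, a rare event has probability at most $\theta^4(NTK)^{-6}$ if $c_0$ is small. Also $\theta\le(\sigma/\gamma)\sqrt{NT}$ for both versions, because $n_*\ge r$. Since $|\mu|\le L\le NTK\kappa\gamma$, the contribution of a rare event to the risk is at most
\begin{equation}\label{eq:rare}
4L^2\theta^4(NTK)^{-6}\lesssim\frac{\sigma^4}{\gamma^2K^2}\le\frac{\sigma^4}{\gamma^2\rho_N\rho_T}.
\end{equation}
On the remaining event, truncation can only reduce the error.

\subsection{Proofs for Sections~\ref{sec:upper} and~\ref{sec:discuss}}\label{pf:upper}

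\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Condition on the instruments and on $\mathcal G$. Let $u=U^\top x$, $v=V^\top y$, $d=\Delta^\top x$ and $d'=\Delta'^\top y$. Then
\[
x^\top\tilde M_ky-\mu=d^\top C_kv+u^\top C_kd'+d^\top C_kd'+(u+d)^\top\Xi_k(v+d').
\]
Apply Proposition~\ref{prop:rep} with $F=xw^\top$, and likewise for $\Delta'$. It shows that $d$, $d'$ and $\Xi_k$ have levels
\[
\omega=\frac{C\sigma^2(1+a^2/p_k)}{\gamma^2\rho_T},\qquad\omega'=\frac{C\sigma^2}{\gamma^2\rho_N},\qquad\nu=\frac{C\sigma^2}{p_k}.
\]
By the product rule, the conditional mean squared error is at most a constant times
\[
\gamma^2(\omega b^2+\omega'a^2+r\omega\omega')+\nu(a^2+r\omega)(b^2+r\omega').
\]
Since $p_k\ge m_*$, we have $r\nu\lesssim\theta_0^2\gamma^2$. The last product is therefore at most $\nu a^2b^2$ plus a multiple of the first bracketed expression. The quantities $\gamma^2\omega b^2$, $\gamma^2\omega'a^2$ and $\nu a^2b^2$ give the first four terms of \eqref{eq:rate}. Finally,
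\[
\gamma^2r\omega\omega'\lesssim\frac{\sigma^4r}{\gamma^2\rho_N\rho_T}+\frac{\sigma^2a^2}{\rho_N}\cdot\frac{\sigma^2r}{\gamma^2\rho_Tp_k},
\]
and the last factor is at most $\theta_0^2r/N_{1k}\le1$. Adding \eqref{eq:rare} completes the proof.
\end{proof}

\noindent\emph{The hypotheses of \cite{BBK} imply Assumption~\ref{as:dim}.} Let $P$ be the smaller of $\max(N\rho_N,T)$ and $\max(N,T\rho_T)$. Their dimension condition gives $r+\max(\zeta_N,\zeta_T)\lesssim N_{1k}\le P$, so \eqref{eq:old} is $\lesssim\sigma^2P$ under incoherence. The negligibility condition in their Theorem 1 then gives $\gamma^2P^{-10}\lesssim\sigma^2P$. Together with \eqref{eq:oldsnr} this yields $\max(N,T)\lesssim P^{11}$. Also $K\le P$. Hence $\log(NTK)\lesssim\min(\zeta_N,\zeta_T)$. They assume that the right side is $\lesssim r$, and $r\le n_*$. The implied constants here depend on the constants in their assumptions.

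\subsection{Proofs for Section~\ref{sec:lower}}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We may assume $ab>0$. It suffices to prove the bound with $\Upsilon$ replaced by each of its five terms.

By \eqref{eq:slack} there is $\Phi_0\in\R^{N\times r}$ with orthonormal columns and $\Phi_0^\top x=0$, whose first $N_1$ rows have Gram matrix $pI_r$. Choose $\Psi_0\in\R^{T\times r}$ in the same way for $y$ and $q$. Let $u,v\in\R^r$ and $s,t\ge0$. Obtain $\Phi$ from $\Phi_0+xu^\top$ by multiplying the first $N_1$ entries of the first column by $1+s$. Obtain $\Psi$ from $\Psi_0+yv^\top$ by dividing the last $T-T_1$ entries of the first column by $1+s$. With $\gamma_0=\sqrt\kappa\gamma$ and $e_1$ the first coordinate vector, set
\[
M_j=\gamma_0\,\Phi\,(I_r+t\mathbf 1\{j=k\}e_1e_1^\top)\,\Psi^\top .
\]
Suppose that $s,t\le\eta$, $\|u\|\le\eta a$ and $\|v\|\le\eta b$. The Gram matrices of $\Phi$ and $\Psi$ are then $I_r+O(\eta)$, and those of their top blocks are $p(I_r+O(\eta))$ and $qI_r$. Taking $U=\Phi(\Phi^\top\Phi)^{-1/2}$ and $V=\Psi(\Psi^\top\Psi)^{-1/2}$ shows that $M\in\F(a,b)$ for a small constant $\eta$.

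\emph{The first four terms.} Start from $u=\eta ae_1$, $v=\eta be_1$ and $s=t=0$. For $w\in(0,\eta]$, each move below changes $\mu$ by at least $c\gamma abw$. It changes the observed mean by at most $4\gamma_0^2w^2I$ in squared Frobenius norm, with $I$ as shown.
\[
\begin{array}{c|cccc}
\text{move}&v\mapsto(1-w)v&u\mapsto(1-w)u&t=w&s=w\\\hline
I&b^2\rho_N&a^2\rho_T&p&p\rho_T
\end{array}
\]
For the third move we used $q\le p$. In the fourth, the two rescalings cancel on the upper right block and do not affect the lower left block. Only the upper left block changes, by $\gamma_0^2w^2pq$ in each layer. Take $w=\min\{\eta,\sigma/(\gamma_0\sqrt I)\}$. The Kullback--Leibler divergence is then at most $2$, and (A6) gives $\mathcal R\gtrsim\min(\gamma^2a^2b^2,\sigma^2a^2b^2/I)$.

\emph{The fifth term.} Let $s=t=0$, so that $\mu=\gamma_0u^\top v$. Put $\lambda=\gamma_0\sqrt{\rho_T}/\sigma$ and $\lambda'=\gamma_0\sqrt{\rho_N}/\sigma$. If $\eta a\lambda>\sqrt r$, the fifth term is dominated by the first. If $\eta b\lambda'>\sqrt r$, it is dominated by the second. Assume that neither holds. We can then choose $0<\alpha\le\eta a\lambda/\sqrt r\le1$ and $0<\alpha'\le\eta b\lambda'/\sqrt r\le1$ with
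\[
\alpha\alpha'=\min\{\eta^2ab\lambda\lambda'/r,\ 1/(8\sqrt r)\}.
\]
Under the priors indexed by $\pm$, let $u=\alpha\varepsilon/\lambda$ and $v=\pm\alpha'\varepsilon/\lambda'$, with $\varepsilon$ uniform on $\{-1,1\}^r$. Then $\mu=\pm\gamma_0r\alpha\alpha'/(\lambda\lambda')$.

The vector $u$ enters the observed mean only through the lower left blocks, and $v$ only through the upper right blocks. A sufficient statistic is therefore a pair of independent vectors $z\sim\mathcal N(\lambda u,I_r)$ and $z'\sim\mathcal N(\lambda'v,I_r)$. Under either prior the pairs $(z_i,z_i')$ are independent, with density $e^{-(\alpha^2+\alpha'^2)/2}\cosh(\alpha z_i\pm\alpha'z_i')$ relative to $\mathcal N(0,I_2)$. Since $\cosh\ge1$, the $\chi^2$ divergence for one pair is at most
\[
4\,\E\sinh^2(\alpha g)\,\E\sinh^2(\alpha'g)=(e^{2\alpha^2}-1)(e^{2\alpha'^2}-1)\le64\alpha^2\alpha'^2,
\]
where $g\sim\mathcal N(0,1)$. The total Kullback--Leibler divergence is thus at most $1$. By (A6),
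\[
\mathcal R\gtrsim\frac{\gamma_0^2r^2\alpha^2\alpha'^2}{\lambda^2\lambda'^2}\gtrsim\min\Big\{\gamma^2a^2b^2,\frac{\sigma^4r}{\gamma^2\rho_N\rho_T}\Big\}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:minimax}]
The estimator zero has risk at most $\kappa^2\gamma^2a^2b^2$ on $\F(a,b)$, and $\Upsilon$ is increasing in $a$ and $b$. Case (i) thus follows from Theorems~\ref{thm:upper} and~\ref{thm:lower}.

In case (ii) we may assume $\sqrt r\theta_0>c_0$, since otherwise (i) applies. Then $\gamma^2$ is at most a constant times one of $\sigma^2N/\rho_T$, $\sigma^2T/\rho_N$ and $\sigma^2/p$. Correspondingly, $\gamma^2a^2b^2$ is at most a constant times the second, first or third term of $\Upsilon$. The estimator zero then attains the lower bound.

For the last display, the fourth term of $\Upsilon$ equals $\sigma^2/(KN_1T_1)$ and is dominated by the first. So is the fifth if $\gamma^2\rho_T\ge\sigma^2N$. Otherwise both minima equal $\gamma^2/(NT)$.
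\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:jump}]
Rotating the rows and columns of the missing block, we may assume that $x$ and $y$ are the last coordinate vectors. Let $n=N-1$ and $\gamma_0=\sqrt\kappa\gamma$, and draw $u,v$ independently and uniformly from $\{\pm n^{-1/2}\}^n$. Under the prior $\pm$, let every layer equal $\gamma_0(u;\pm a)(v;b)^\top$. For large $N$ this tensor lies in $\F(a,b)$, and $\mu=\pm\gamma_0ab$.

Reveal all entries except the corner, and average over layers. With $\lambda=\gamma_0\sqrt K/\sigma$, so that $\lambda^2\le n/20$, a sufficient statistic is
\[
X=\lambda uv^\top+G,\qquad z=\lambda bu+g,\qquad z'=\pm\lambda av+g',
\]
where $G,g,g'$ are standard Gaussian. Let $P_\pm$ be its law. The law of $(z,z')$ does not depend on the sign. Let $P_0$ keep this law and make $X$ independent standard Gaussian noise. Then
\[
1+\chi^2(P_\pm,P_0)=\E\exp\big(\lambda^2\ip{u}{\bar u}\ip{v}{\bar v}\big),
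\]
where $u,\bar u$ are conditionally independent posterior draws given $z$, and $v,\bar v$ are such draws given $z'$.

The variable $\ip u{\bar u}$ is an average of $n$ independent signs. With $\beta=\lambda b/\sqrt n\le1$, their common mean is $m=\E\tanh^2(\beta z_1)\le2\beta^2$. Since $nb^4\le1$, we have $\lambda^2m^2\le4(\lambda^2/n)^3$. By Hoeffding's lemma, $\ip u{\bar u}-m$ is sub-Gaussian with variance proxy $1/n$. Hence
\[
\E\exp\big(\lambda^2\ip u{\bar u}^2/2\big)\le e^{\lambda^2m^2}\,\E\exp\big\{\lambda^2(\ip u{\bar u}-m)^2\big\}\le e^{4(\lambda^2/n)^3}(1-2\lambda^2/n)^{-1/2}.
\]
The same bound holds for $v$. Using $st\le(s^2+t^2)/2$ and independence, we get $\chi^2(P_\pm,P_0)\le e^{0.001}/0.9-1<1/4$. The total variation distance between $P_+$ and $P_-$ is therefore at most $1/2$, and (A6) applies.
\end{proof}

\subsection{Proofs for Section~\ref{sec:stag}}

\begin{proof}[Proof of Theorem~\ref{thm:eff}]
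Put $\sigma_\delta=\sigma/\sqrt\delta$, $\beta=\sigma_\delta^2r/\gamma^2$ and $g=\sqrt\V/\sigma$, so that $R_\delta=\sigma_\delta\sqrt\beta/K$. Each run of Algorithm 1 has signal parameter $\vartheta=\theta\sqrt{2/\delta}$, which is at most $c_0$ if $c$ is small. With $\epsilon=\vartheta^{3/4}$ we have
\[
\sqrt\beta\lesssim\vartheta\le\epsilon\le\delta^{3/2},
\]
and $\epsilon$ is as small as we wish if $c$ is small. In both runs, $\Delta$ and $\Delta'$ have level $C\beta/(rK)$ and $\Xi$ has level $C\sigma_\delta^2$. By \eqref{eq:rare}, rare events contribute $O(R_\delta^2)$ to the risk. We work on the events $\mathcal G$ of the two runs, and on \eqref{eq:op} for the first.

\emph{Step 1: the tangent spaces.} Define a linear map $J$ with range $\TT=\TT(U,C,V)$ by
\[
J(X,\dot C,X')_j=\frac{XC_jV^\top+UC_jX'^\top}{\gamma\sqrt K}+U\dot C_jV^\top .
\]
Then $\|J\|\lesssim1$, and the adjoint is
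\[
J^*D=\Big(\frac{\sum_jD_jVC_j^\top}{\gamma\sqrt K},\ (U^\top D_jV)_j,\ \frac{\sum_jD_j^\top UC_j}{\gamma\sqrt K}\Big).
\]
Let $J_0$ be the same map for the triple $U^0=U+\re\Delta$, $C^0=C+\Xi$, $V^0=V+\re\Delta'$ from the first run. Its range is $\TT_0$, because the changes of basis $S,S'$ do not alter the tangent space. By \eqref{eq:op}, $\|J_0-J\|\lesssim\epsilon$.

We claim that every $H\in\TT_0$ can be written as $H=J_0z$ with
\begin{equation}\label{eq:rip}
\|z\|_F\lesssim\|H\|_F\lesssim\|P_\Omega H\|_F ,
\end{equation}
and that the same holds for $\TT$ and $J$. For the first inequality, choose $z=(X,\dot C,X')$ with $X^\top U^0=0$ and $X'^\top V^0=0$. The three summands of $J_0z$ are then orthogonal. Each is bounded below in terms of its argument, because $\sigma_r(U^0),\sigma_r(V^0)\ge1/2$ and both concatenations of the $C_j^0$ have $\sigma_r\ge\gamma\sqrt K/2$.

For the second inequality, let $U_1^0$ be the first $N_1$ rows of $U^0$, and put $\Lambda=U^0(U_1^0)^\dagger(I_{N_1}\ \ 0)$. Define $\Lambda'$ likewise from $V^0$. Both have bounded norm, since $p,q\ge c_a$ and $\epsilon$ is small. From $\Lambda U^0=U^0$ and $\Lambda'V^0=V^0$ we get $(I-\Lambda)H_j(I-\Lambda')^\top=0$, that is,
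\[
H_j=\Lambda H_j+(I-\Lambda)H_j\Lambda'^\top .
\]
The right side depends only on the first $N_1$ rows and the first $T_1$ columns of $H_j$. This proves \eqref{eq:rip}.

\emph{Step 2: the weights.} By \eqref{eq:rip}, $P_\Omega$ is injective on $\TT_0$ and on $\TT$. By the Riesz representation theorem, $\hat\Gamma$ exists and $\|\hat\Gamma\|_F=\sup_{H\in\TT_0}\ip QH/\|P_\Omega H\|_F$. Likewise there is $\Gamma$ supported on $\Omega$ with $J^*\Gamma=J^*Q$ and $\|\Gamma\|_F=g$. Since $\sigma_r(C_k)\ge\gamma$,
\begin{equation}\label{eq:e}
e/\sqrt K\le\|J^*Q\|_F=\|J^*\Gamma\|_F\lesssim g .
\end{equation}
Together with $\sigma^2\max(N,T)\le\theta^2K\gamma^2$, this proves (iii).

Let $\eta=\|(J_0-J)^*Q\|_F+\epsilon g$. Then $\|J_0^*(Q-\Gamma)\|_F=\|(J_0-J)^*(Q-\Gamma)\|_F\lesssim\eta$. For $H=J_0z$ as in \eqref{eq:rip},
\[
\ip QH=\ip\Gamma H+\ip{J_0^*(Q-\Gamma)}z\le(g+C\eta)\|P_\Omega H\|_F,
\]
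so $\|\hat\Gamma\|_F\le g+C\eta$. Put $D=Q-\hat\Gamma$. As $J_0^*D=0$, we get $\|J^*D\|_F=\|(J-J_0)^*D\|_F\lesssim\eta$. The same argument on $\TT$ gives $g\le\|\hat\Gamma\|_F+C\eta$. In summary,
\begin{equation}\label{eq:weights}
\big|\|\hat\Gamma\|_F-g\big|+\|J^*D\|_F\lesssim\eta .
\end{equation}
Taking real parts does not increase a level by more than a constant factor. The product rule therefore gives
\begin{align*}
\E\|QV^0C_k^{0\top}-QVC_k^\top\|_F^2&\lesssim\gamma^2(\beta/K+\beta e^2+\beta^2/K),\\
\E\|U^{0\top}QV^0-U^\top QV\|_F^2&\lesssim\beta e^2/K+\beta^2/K^2,
\end{align*}
and the third component of $(J_0-J)^*Q$ is symmetric to the first. Dividing the first line by $K\gamma^2$ and using \eqref{eq:e}, we obtain
\begin{equation}\label{eq:eta}
(\E\eta^2)^{1/2}\lesssim\epsilon g+\sqrt\beta/K .
\end{equation}

\emph{Step 3: the error.} Before truncation,
\begin{equation}\label{eq:onestep}
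\hat\mu-\mu=\ip{\hat\Gamma}{Y^{(3)}-M}+\re\ip D{\tilde M-M}.
\end{equation}
Given the first run, the first term is $\mathcal N(0,\sigma^2\|\hat\Gamma\|_F^2/(1-\delta))$. By \eqref{eq:weights} and \eqref{eq:eta}, its $L^2$ norm is at most $(1+C\delta)\sigma g+CR_\delta$.

Now condition on the first run, and expand the second term in the arrays $\Delta,\Xi,\Delta'$ of the second run. By the product rule, the three linear terms have $L^2$ norm $\lesssim\sigma_\delta\|J^*D\|_F$. For the terms in $(\Delta,\Delta')$, $(\Delta,\Xi)$, $(\Xi,\Delta')$ and $(\Delta,\Xi,\Delta')$, the sums of squared coefficients are respectively
\[
\Big\|\sum_jD_j\otimes C_j\Big\|_F^2\le\kappa^2\gamma^2r\Big(\sum_j\|D_j\|_F\Big)^2,\quad r\sum_j\|D_jV\|_F^2,\quad r\sum_j\|U^\top D_j\|_F^2,\quad r^2\|D\|_F^2 .
\]
These four terms thus have $L^2$ norm $\lesssim\sigma_\delta\sqrt\beta\,|\!|\!|D|\!|\!|$, where
\[
|\!|\!|D|\!|\!|=\frac1K\sum_j\|D_j\|_F+\Big\{\frac1K\sum_j\big(\|D_jV\|_F^2+\|U^\top D_j\|_F^2\big)\Big\}^{1/2}.
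\]
This is a norm. We have $|\!|\!|\hat\Gamma|\!|\!|\lesssim\|\hat\Gamma\|_F$, and $|\!|\!|Q|\!|\!|\lesssim1/K+g$ by \eqref{eq:e}. By \eqref{eq:weights} and \eqref{eq:eta}, the second term of \eqref{eq:onestep} has $L^2$ norm
\[
\lesssim\sigma_\delta(\epsilon g+\sqrt\beta/K)\le\delta\sigma g+R_\delta .
\]
This proves (i). Under the conditions of (iv), the excluded events have vanishing probability, the second term is $o_P(\sigma g)$, and $\|\hat\Gamma\|_F/g\to1$ in probability. This proves (iv).

\emph{Step 4: the lower bound.} Choose $H\in\TT$ with $\|P_\Omega H\|_F=1$ and $\ip QH=g$. By \eqref{eq:rip}, $H=J(X,\dot C,X')$ with arguments of bounded Frobenius norm. Consider the path
\[
M(t)_j=\Big(U+\frac{tX}{\gamma\sqrt K}\Big)(C_j+t\dot C_j)\Big(V+\frac{tX'}{\gamma\sqrt K}\Big)^\top,\qquad|t|\le\ell:=\sigma/\delta .
\]
Then $M(t)=M+tH+t^2H_2+t^3H_3$, with $\|H_2\|_F\lesssim1/(\gamma\sqrt K)$ and $\|H_3\|_F\lesssim1/(\gamma^2K)$. Since $\sigma/\gamma\le\theta$, we have $\ell/\gamma\lesssim\delta^2$. Hence $\|M(t)-M\|_F\lesssim\ell$, and the Fisher information is at most $(1+C\delta^2)/\sigma^2$.

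The prior in (A7) is symmetric, so the prior mean of $\frac{d}{dt}\ip Q{M(t)}$ is at least $g-C\ell^2/(\gamma^2K)$. By (A7), at some $t$ the root mean squared error is at least
\[
\frac{\sigma\{g-C\ell^2/(\gamma^2K)\}}{(1+C\delta^2+\pi^2\delta^2)^{1/2}}.
\]
As $\sigma\ell^2/(\gamma^2K)\le R_\delta\,\ell/\gamma\lesssim R_\delta$, this proves (ii).
\end{proof}

\section{Instruments and factor estimates}\label{sec:tech}

By Assumption~\ref{as:class}, all $r$ singular values of $W_\lf$ are of order $\gamma\sqrt{\rho_T}$, and those of $W_\up$ are of order $\gamma\sqrt{\rho_N}$.

\begin{lemma}\label{lem:instr}
Under the assumptions of Theorem~\ref{thm:upper}, outside a rare event the instruments have $r$ columns and
\[
\sigma_r(A^\top U)\gtrsim\sqrt{p_k},\quad\sigma_r(B^\top V)\gtrsim1,\quad\sigma_r(W_\lf^\top B_\pl)\gtrsim\gamma\sqrt{\rho_T},\quad\sigma_r(W_\up^\top A_\pl)\gtrsim\gamma\sqrt{\rho_N}.
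\]
\end{lemma}

\begin{proof}
All bounds below hold outside rare events. Suppose that $O$ has orthonormal columns whose span contains the columns of $\hat X$. Then $\|(I-OO^\top)X\|\le\|\hat X-X\|$, so
\begin{equation}\label{eq:span}
\sigma_r(O^\top X)\ge\sigma_r(X)-\|\hat X-X\|.
\end{equation}
We first find bases $\bar U,\bar V$ of the column spaces of $\hat U,\hat V$ such that, for all $j$,
\begin{equation}\label{eq:pilot}
\|\bar U-U\|+\|\bar V-V\|\lesssim\sqrt\theta,\qquad\|\bar U_{1j}-U_{1j}\|\lesssim\sqrt{\theta p_j},\qquad\|\bar V_{1j}-V_{1j}\|\lesssim\sqrt{\theta q_j}.
\end{equation}
In the least-squares version only the top block of $\hat U$ is defined or used, and we omit the bound on $\bar U-U$.

\emph{Spectral version.} The first step is the usual bound for unbalanced matrices; compare \cite{CZ}. Write $Y_\lf^{(1)}=UW_\lf^\top+E$, which has $m=T\rho_T$ columns. By (A1) and (A2),
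\[
\|Y_\lf^{(1)}Y_\lf^{(1)\top}-m\tau^2I-UW_\lf^\top W_\lf U^\top\|\lesssim\sigma\gamma h\sqrt{\rho_TN}+\sigma^2(h\sqrt{mN}+h^2N)\lesssim\theta h\,\gamma^2\rho_T .
\]
Let $\hat P=\hat U\hat U^\top$. The Davis--Kahan theorem gives $\|(I-\hat P)U\|\lesssim\theta h$. Take $\bar U=\hat PU$, let $U_\perp$ complete $U$ to an orthogonal matrix, and put $D=U_\perp^\top\hat PU$. Then
\[
\bar U-U=-UU^\top(I-\hat P)U+U_\perp D,\qquad\|D\|\lesssim\theta h .
\]
The first $N_{1j}$ rows of the first summand have norm $\lesssim\theta h\sqrt{p_j}$. If $N<2r$, then $p_j\ge1/2$ and the same is true of the second summand.

Otherwise we use invariance. For any orthogonal $O$, multiplying the data by $UU^\top+U_\perp OU_\perp^\top$ preserves their law and replaces $D$ by $OD$. So $D$ has the law of $OD$ for an independent Haar matrix $O$. By (A3) and the nets in (A4), the first $N_{1j}$ rows of $U_\perp D$ have norm $\lesssim h\|D\|\sqrt{N_{1j}/(N-r)}$. As $\theta h^2=\sqrt\theta$, this proves \eqref{eq:pilot} for $U$. The argument for $V$ is the same.

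\emph{Least-squares version.} Let $M^\up$ be the first $N_1$ rows of $M$, and $E$ the corresponding noise. Least squares gives $\|\hat M-M^\up\|_F^2\le2\ip E{\hat M-M^\up}$. The normalized difference has the form $(\Phi D_j\Psi^\top)_j$, where $\Phi,\Psi$ have $2r$ columns and $\|\Phi\|,\|\Psi\|,\|D\|_F\le1$. Its pairing with $E$ is trilinear in $(\Phi,D,\Psi)$, and is Gaussian with variance at most $\tau^2$ for fixed arguments. By (A4) and a union bound,
\[
\|\hat M-M^\up\|_F\lesssim\sigma h\sqrt{r(N_1+T)+Kr^2}\lesssim\theta h\gamma\sqrt{\rho_N}.
\]
Here we used $\theta=\sqrt r\theta_0$, $\rho_T\le\rho_N=Kp$ and $m_*=p$.

Let $X=(C_1V^\top\cdots C_KV^\top)$, so that $\sigma_r(X)\ge\gamma\sqrt K$. Then $\bar U_{1j}=(\hat M_1\cdots\hat M_K)X^\dagger$ satisfies $\|\bar U_{1j}-U_{1j}\|\lesssim\theta h\sqrt p$. Next apply \eqref{eq:span} to $W_\up$ and $(\hat M_1;\dots;\hat M_K)V$. It shows that $G=W_\up^\top A_0$ has $\sigma_r(G)\gtrsim\gamma\sqrt{\rho_N}$. Now $Y_\up^{(2)\top}A_0=VG+\xi$, where $\xi$ has independent $\mathcal N(0,\tau^2)$ entries given the first copy. Take $\bar V=V+\xi G^{-1}$. By (A1), $\|\bar V-V\|\lesssim\theta h$ and $\|\bar V_{1j}-V_{1j}\|\lesssim\theta h\sqrt q$. This proves \eqref{eq:pilot}.

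\emph{The instruments.} The bounds for $A$ and $B$ follow from \eqref{eq:span} and \eqref{eq:pilot}. The column spaces in Step 4 of the algorithm do not depend on the choice of bases, so we may compute $\hat C_j$ with $\bar U$ and $\bar V$. Condition on the first two copies. By \eqref{eq:pilot}, $\hat C_j=C_j+B_j+G_j$, where $B_j$ is fixed with $\|B_j\|\lesssim\sqrt\theta\gamma$, and the $G_j$ are independent centered Gaussian matrices of level $C\sigma^2/m_j$. Therefore
\[
\|(\bar V_{11}\hat C_1^\top;\dots;\bar V_{1K}\hat C_K^\top)-W_\lf\|\lesssim\sqrt\theta\gamma\sqrt{\rho_T}+\|G\|,\qquad G:=(\bar V_{11}G_1^\top;\dots;\bar V_{1K}G_K^\top).
\]
For a unit vector $z$, the Gaussian vector $Gz$ has independent blocks. The covariance of block $j$ has rank at most $r$ and norm $\lesssim\sigma^2q_j/m_j\le\sigma^2$. By (A2) and a net over $z\in\R^r$,
\[
\|G\|\lesssim\sigma\sqrt{r\rho_T/m_*}+\sigma h\sqrt N\lesssim\theta h\gamma\sqrt{\rho_T}.
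\]
Now \eqref{eq:span} gives the bound for $B_\pl$. The bound for $A_\pl$ follows in the same way, with $p_j$ and $T$ in place of $q_j$ and $N$.
\end{proof}

\begin{lemma}\label{lem:factor}
Let $U,A\in\R^{N\times r}$ have orthonormal columns, and let $G\in\R^{r\times r}$. Suppose that $S=A^\top U$ has $\sigma_r(S)\ge s>0$ and that $\sigma_r(G)\ge\lambda>0$. Let $Z=UG+\xi$, where the real and imaginary parts of the entries of $\xi$ are independent $\mathcal N(0,\tau^2)$. Define $\Pi=I-US^{-1}A^\top$ and $\mathcal E=\{\|A^\top\xi\|\le s\lambda/2\}$. On $\mathcal E$,
\[
Z(A^\top Z)^{-1}S=U+\Delta,\qquad\Delta=\Pi\xi R,\qquad R=(G+S^{-1}A^\top\xi)^{-1},\qquad\|R\|\le2/\lambda .
\]
If $32\tau^2r\le s^2\lambda^2$, then for every complex $F$,
\[
\E\big[\,|\ip F\Delta|^2\mid\mathcal E\big]\le32\,\tau^2\lambda^{-2}\|\Pi^\top F\|_F^2 .
\]
\end{lemma}

\begin{proof}
We have $A^\top Z=SR^{-1}$ and $Z=UR^{-1}+\Pi\xi$, which give the identity. From now on all expectations are conditional on $\mathcal E$.

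For fixed $\xi\in\mathcal E$, the map $z\mapsto\Delta(z\xi)$ is holomorphic on $|z|<2$ and vanishes at zero. Its average over the unit circle is therefore zero. The conditional law of $\xi$ is invariant under $\xi\mapsto e^{\mathrm i\varphi}\xi$, so $\E\Delta=0$.

Differentiation gives $d\Delta=(\Pi-\Delta S^{-1}A^\top)\,d\xi\,R$. Hence $d\ip F\Delta=\ip H{d\xi}$, with $H^\top=RF^\top(\Pi-\Delta S^{-1}A^\top)$. The real and imaginary parts of $\ip F\Delta$ each have gradient of norm $\|H\|_F$. Since $\mathcal E$ is convex, (A5) gives
\begin{equation}\label{eq:self}
\E|\ip F\Delta|^2\le2\tau^2\E\|H\|_F^2\le\frac{16\tau^2}{\lambda^2}\Big(\|\Pi^\top F\|_F^2+s^{-2}\E\|F^\top\Delta\|_F^2\Big).
\end{equation}
Let $f_i$ be the columns of $F$, and $e_l$ the coordinate vectors of $\R^r$. Apply \eqref{eq:self} with $f_ie_l^\top$ in place of $F$, and sum over $i$ and $l$. This yields
\[
\E\|F^\top\Delta\|_F^2\le\frac{16\tau^2r}{\lambda^2}\Big(\|\Pi^\top F\|_F^2+s^{-2}\E\|F^\top\Delta\|_F^2\Big).
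\]
The left side is finite and the prefactor is at most $s^2/2$. Thus $s^{-2}\E\|F^\top\Delta\|_F^2\le\|\Pi^\top F\|_F^2$. Substituting this in \eqref{eq:self} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rep}]
Condition on instruments that satisfy Lemma~\ref{lem:instr}. Since $B_\pl$ has orthonormal columns, $Z$ is as in Lemma~\ref{lem:factor}, with $G=W_\lf^\top B_\pl$, $s\asymp\sqrt{p_k}$ and $\lambda\asymp\gamma\sqrt{\rho_T}$. We have $s^2\lambda^2\gtrsim\sigma^2N_{1k}/\theta^2$ and $N_{1k}\ge r$. So the condition of that lemma holds for small $c_0$, and $\mathcal E^c$ is rare by (A1). Moreover $\|\Pi^\top F\|_F\le\|F\|_F+\|U^\top F\|_F/s$, which gives the bound for $\Delta$.

The same applies to $Z'$, with $V,B$ in place of $U,A$, with $s\asymp1$ and $\lambda\asymp\gamma\sqrt{\rho_N}$, and with a corresponding event $\mathcal E'$. Finally, $\Xi_j=S^{-1}A^\top(Y_j^{(6)}-M_j)BS'^{-\top}$. These matrices are independent centered Gaussians of level $C\sigma^2/p_k$.

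Let $\mathcal G$ be the intersection of $\mathcal E$, $\mathcal E'$ and the event of Lemma~\ref{lem:instr}. Given the instruments, $\mathcal E$ depends only on $Z$, and $\mathcal E'$ only on $Z'$. Conditioning on them therefore preserves the independence of $\Delta$, $\Delta'$ and $\Xi$.

If $p,q\ge c_a$, then $\|\Pi\|\lesssim1$, and (A1) gives $\|\Delta\|\lesssim\sigma h\sqrt N/(\gamma\sqrt K)\lesssim\theta h$. The same bound holds for $\Delta'$. By (A1) again, both concatenations of the $\Xi_j$ have norm $\lesssim\sigma(\sqrt{Kr}+h\sqrt N)\lesssim\theta h\gamma\sqrt K$. Since $\theta h=\theta^{3/4}$, this is \eqref{eq:op}.
\end{proof}

\section{Auxiliary probabilistic results}\label{sec:aux}

Facts (A1)--(A4) are standard; see \cite[Chapters 3--5]{Ver}. The bounds in (A1) and (A2) hold with probability at least $1-2e^{-t}$, with absolute constants.

\begin{enumerate}\itemsep2pt
\item[(A1)] A centered Gaussian $d_1\times d_2$ matrix of level $\omega$ has operator norm $\lesssim\sqrt{\omega(d_1+d_2+t)}$.
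\item[(A2)] A standard Gaussian $N\times m$ matrix $X$ satisfies $\|XX^\top-mI\|\lesssim\sqrt{m(N+t)}+N+t$. A vector $g\sim\mathcal N(0,\Sigma)$ satisfies $\|g\|\le\sqrt{\operatorname{tr}\Sigma}+\sqrt{2t\|\Sigma\|}$.
\item[(A3)] If $w$ is uniform on the unit sphere of $\R^d$, then $\mathbb P(|w_1|>t/\sqrt d)\le2e^{-t^2/2}$.
\item[(A4)] The unit ball of a $d$-dimensional normed space has a $1/6$-net of size at most $13^d$. The norm of a multilinear map of at most three arguments is at most twice its maximum over the product of such nets.
\item[(A5)] Let $X$ be $\mathcal N(0,\tau^2I)$ conditioned on a closed convex set with nonempty interior. Then $\operatorname{Var}f(X)\le\tau^2\E\|\nabla f(X)\|^2$ for every square-integrable $f$ that is smooth near that set. This follows from \cite[Theorem 4.1]{BL} by approximating the constraint with convex potentials.
\item[(A6)] Suppose that $\mu$ is constant under each of two priors, with values $\mu_0$ and $\mu_1$. If the two laws of the data have Kullback--Leibler divergence at most $2$, or total variation distance at most $1/2$, then the minimax mean squared error is at least $c(\mu_0-\mu_1)^2$ for an absolute $c>0$ \cite[Chapter 2]{Tsy}.
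\item[(A7)] Consider a regular one-parameter model on $[-\ell,\ell]$ with Fisher information at most $I$, and a smooth target $\psi$. Let $t$ have density $\ell^{-1}\cos^2(\pi t/2\ell)$. Then every estimator $\phi$ satisfies $\E\{\phi-\psi(t)\}^2\ge\{\E\psi'(t)\}^2/(I+\pi^2/\ell^2)$ \cite{GL}.
\end{enumerate}

\end{document}
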